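\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\abs}[1]{{\left| {#1} \right|}}
\newcommand{\p}[1]{{\left( {#1} \right)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{zerofree}{Zero-free half-plane}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\begin{document}

\title{On the frontier of universality for the Riemann zeta-function and a problem of Ramachandra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a compact set may approach the line $\Re(s)=1$ before Voronin's universality theorem fails. Let $K$ be convex, let its right edge have length $\delta\geq 0$, and place it at distance $\eta(T)$ to the left of the line. We prove that the shifts $\zeta(s+i\tau)$, $T\leq \tau\leq 2T$, are universal on $K$ if and only if
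\[
 \liminf_{T\to\infty}\ \eta(T)\log\log\log T\ \geq\ \frac{\pi\delta}{2}.
\]
For a general connected set the role of $\delta$ is played by the Lebesgue measure of the edge. Lower bounds of Ramachandra's type break down at exactly half this distance. If $\eta(T)\log\log\log T\to c$, then the minimum over $T\le\tau\le 2T$ of $\int_\tau^{\tau+\delta}|\zeta(1-\eta+it)|\,dt$ tends to the corresponding quantity on the line $\Re(s)=1$ for intervals of length $\delta-4c/\pi$. Between the two thresholds $|\zeta|$ is universal on a segment while $\zeta$ is not. We also determine all continua in $\Re(s)>1/2$ with connected complement for which Voronin's theorem holds. The negative results for moving sets use the recently obtained zero-free half-plane $\Re(s)>7/8$.
\end{abstract}

\tableofcontents

\section{Ramachandra's problem close to the line $\Re(s)=1$}

\subsection{Lower bounds and universality}

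Ramachandra \cite{Ram92} asked whether, for large $H$, the integral
\[
 \int_0^H\Big|1+\sum_{n=2}^N a_nn^{it}\Big|^2dt
\]
has a positive lower bound independent of $N$ and of the coefficients. This would have given lower bounds for the zeta-function on intervals $[T,T+H]$, uniformly in $T$. Andersson \cite{And99} showed that the answer is no. One of his proofs uses Voronin's theorem \cite{Vor75,Bagchi}: if $K$ is a compact subset of $1/2<\Re(s)<1$ with connected complement, and $f$ is continuous and zero-free on $K$ and analytic in its interior, then for each $\varepsilon>0$
\begin{equation}\label{voronin}
 \liminf_{T\to\infty}\frac1T\abs{\Big\{\tau\in[T,2T]:\ \max_{s\in K}|\zeta(s+i\tau)-f(s)|<\varepsilon\Big\}}>0 .
\end{equation}
On the line $\Re(s)=1$, by contrast, there is a lower bound. Put
\[
 m(H)=\liminf_{\tau\to\infty}\int_\tau^{\tau+H}|\zeta(1+it)|\,dt\quad (H>0),\qquad m(H)=0\quad(H\leq 0).
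\]
Andersson \cite[Theorem 3]{AndLine} proved that
\begin{equation}\label{mH}
 m(H)=\frac{\pi^2e^{-\gamma}}{24}H^2+O(H^4)\qquad(H>0).
\end{equation}
Since $m$ is increasing, it is positive for all $H>0$. So $\zeta$ is not universal on any segment of that line.

\subsection{The frontier problem}

Where does one behaviour turn into the other? Write $\log_2T=\log\log T$ and $\log_3T=\log\log\log T$, and consider the inequality
\begin{equation}\label{lower}
 \int_T^{T+\delta}|\zeta(\sigma+it)|\,dt\geq C_\delta>0,\qquad \sigma\geq 1-\eta(T),\quad T\ge T_0,
\end{equation}
for a decreasing function $\eta$. The following results are due to Andersson.
\begin{enumerate}
\item As an application of his solution of Ramachandra's problem for bounded coefficients, \eqref{lower} holds for each $\delta>0$ if $\int^\infty\eta(t)(t\log t)^{-1}dt<\infty$; see \cite[Theorem 7]{AndRam}.
\item It holds for $\eta(T)=c/\log_2T$ when $c<\pi\delta/4$; see \cite[Theorem 3]{AndBR}.
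\item If $\zeta$ has a zero-free half-plane $\Re(s)>\sigma_1$ with $\sigma_1<1$, then \eqref{mH} persists for $\eta(T)=o(1/\log_2T)$; see \cite[Theorem 2]{AndBR}.
\end{enumerate}
In the last section of \cite{AndBR} he asks how far into the critical strip such bounds extend. In the other direction, he showed that universality can be recovered on the line $\Re(s)=1$ if one shrinks the set and adds a large constant to the function \cite{AndScale}. For a set of fixed size we know of no earlier explicit rate $\eta(T)\to0$ at which universality survives.

We use the following terminology. A \emph{shape} is a compact set $K\subset\C$ with connected complement such that
\[
 \max_{z\in K}\Re z=0,\qquad \min_{z\in K}\Re z=-b>-\tfrac12 .
\]
Its \emph{edge} is $E=\{t\in\R: it\in K\}$, and $\delta=|E|$ denotes the Lebesgue measure of the edge. We write $A(K)$ for the functions that are continuous on $K$ and analytic in its interior. Let $\eta=\eta(T)\geq0$ be any function with $\limsup\eta(T)<1/2-b$, and put
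\begin{gather*}
 c=\liminf_{T\to\infty}\ \eta(T)\log_3T,\\
 \mathcal T(f,\varepsilon,T)=\Big\{\tau\in[T,2T]:\ \max_{z\in K}|\zeta(1-\eta(T)+z+i\tau)-f(z)|<\varepsilon\Big\}.
\end{gather*}
We say that $\zeta$ is \emph{universal on $K$ at distance $\eta$} if, for each zero-free $f\in A(K)$ and each $\varepsilon>0$, the set $\mathcal T(f,\varepsilon,T)$ is non-empty for all large $T$.

\subsection{A solution to the frontier problem}

For convex shapes, which include segments, rectangles and discs, we obtain a complete answer.

\begin{thm}\label{convex}
Let $K$ be a convex shape. Then $\zeta$ is universal on $K$ at distance $\eta$ if and only if
\[
 \liminf_{T\to\infty}\ \eta(T)\log_3T\geq\frac{\pi\delta}{2}.
\]
\end{thm}

The same constant governs all connected shapes, although the edge may then be, for example, a Cantor set.

\begin{thm}\label{connected}
Let $K$ be a connected shape.
\begin{enumerate}
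\item[(i)] If $c>\pi\delta/2$, then $|\mathcal T(f,\varepsilon,T)|\geq Te^{-\sqrt{\log T}}$ for each zero-free $f\in A(K)$, each $\varepsilon>0$ and all large $T$.
\item[(ii)] If $c<\pi\delta/2$, then there are a constant function $f\neq0$, a number $\kappa>0$ and arbitrarily large $T$ with $|\mathcal T(f,1,T)|\leq T^{1-\kappa}$. If $b<1/8$, or if the Riemann hypothesis holds, then $\mathcal T(f,1,T)$ is empty for these $T$.
\end{enumerate}
\end{thm}

For a disc we have $\delta=0$, and Theorem \ref{convex} allows $\eta=0$. Thus Voronin's theorem is true for some sets that touch the line $\Re(s)=1$.

\begin{thm}\label{touch}
Let $K$ be a compact connected subset of $\Re(s)>1/2$ with connected complement. Then \eqref{voronin} holds for all zero-free $f\in A(K)$ and all $\varepsilon>0$ if and only if $K$ lies in $\Re(s)\leq1$ and has at most one point on the line $\Re(s)=1$.
\end{thm}

One might expect the lower bound \eqref{lower} to hold until universality begins. In fact it stops halfway.

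\begin{thm}\label{modulus}
Let $\delta>0$ and $K=[0,i\delta]$.
\begin{enumerate}
\item[(i)] We have
\[
 \lim_{T\to\infty}\ \min_{T\leq\tau\leq2T}\ \max_{0\leq t\leq\delta}\big|\,|\zeta(1-\eta(T)+i\tau+it)|-f(t)\big|=0
\]
for every positive continuous function $f$ if and only if $c\geq\pi\delta/4$.
\item[(ii)] If $\eta(T)\log_3T\to c\in[0,\infty]$, then
\[
 \lim_{T\to\infty}\ \min_{T\leq\tau\leq2T}\int_\tau^{\tau+\delta}|\zeta(1-\eta(T)+it)|\,dt=m\Big(\delta-\frac{4c}{\pi}\Big).
\]
\end{enumerate}
\end{thm}

On a segment there are therefore three phases. For $c<\pi\delta/4$ we have a lower bound, which by \eqref{mH} vanishes quadratically at the end of this range. For $\pi\delta/4\leq c<\pi\delta/2$ the modulus $|\zeta|$ is universal but $\zeta$ is not. For $c\geq\pi\delta/2$ we have full universality. We also obtain the final form of \cite[Theorem 7]{AndRam}.

\begin{cor}\label{final}
Let $0\le\eta(T)<1/2$ be decreasing. Then \eqref{lower} holds for each $\delta>0$ if and only if $\eta(T)\log_3T\to0$.
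\end{cor}

Apart from classical results we use the following, which is part of the main theorem of the preprint \cite{OAI}.

\begin{zerofree}
The Riemann zeta-function has no zeros in $\Re(s)>7/8$.
\end{zerofree}

It is needed only for the necessity in Theorem \ref{convex}, for the case $b<1/8$ in Theorem \ref{connected}(ii), and for the lower bounds in Theorem \ref{modulus} and Corollary \ref{final}. Except for the number $1/8$, any constant less than $1$ would serve as well as $7/8$. A proof of the Riemann hypothesis has been announced \cite{Alp}; we do not use it.

\subsection{Sketch of proof}

Between the edge of $K$ and the line $\Re(s)=1$ there is a channel of width $\eta$. Harmonic measure decays in this channel at the rate $\pi/\eta$ along $E$, while the gaps of $E$ cost almost nothing. At the midpoint it is therefore about $e^{-\pi\delta/(2\eta)}$. The subharmonic functions that we have to carry along the channel have size $\log_2T$. In the negative results the function is essentially $\log|\log\zeta|$. In the positive results it is the logarithm of a Cauchy transform that arises when we dualize approximation by the primes $p\leq\sqrt{\log T}$. In both cases the threshold is $e^{\pi\delta/(2\eta)}\approx\log_2T$. For $|\zeta|$ the dual measures are real, and their symmetry doubles the width of the channel.

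Throughout, $\log\zeta$ is obtained by horizontal continuation from $\Re(s)>1$. We fix $R$ such that $K\subset\{|\Im z|\leq R\}$, and put
\[
 \ell(t)=|E\cap(-\infty,t]|,\qquad d(t)=\min(\ell(t),\delta-\ell(t)).
\]

\section{Lower bounds}

\subsection{Estimates for the logarithm of the zeta-function}

From the Dirichlet series we have
\begin{equation}\label{trivial}
 |\log\zeta(\sigma+it)|\leq\log\Big(1+\frac1{\sigma-1}\Big)\qquad(\sigma>1).
\end{equation}
Suppose that $\zeta$ has no zeros in $\Re(s)>\sigma_1$, $|\Im s-\tau|\leq R+2$. Then \cite[Theorems 9.2 and 9.6(B)]{Tit} give, for fixed $\sigma_2>\sigma_1\ge 1/2$ and large $\tau$,
\begin{equation}\label{logbound}
 \log\zeta(s)\ll\log\tau\qquad(\Re s\geq\sigma_2,\ |\Im s-\tau|\leq R+1).
\end{equation}

\begin{lem}\label{L2}
Let $\delta>0$, and let $\chi$ be completely multiplicative with $|\chi|=1$. Then
\[
 g_\chi(t)=\sum_{n\geq2}\frac{\Lambda(n)\chi(n)}{n^{1+it}\log n}
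\]
converges in $L^2(0,\delta)$. The functions $\log\zeta(\sigma+i\tau+it)$ with $\sigma>1$ are bounded in $L^2(0,\delta)$. They converge to $g_\chi$ in that space if $\sigma\to1^+$ and $p^{-i\tau}\to\chi(p)$ for each prime $p$.
\end{lem}

\begin{proof}
Let $\sum|b_n|<\infty$ and $|b_n|\leq\Lambda(n)/(n\log n)$. Gallagher's inequality \cite[Theorem 1]{Gal} and Chebyshev's bound give, for $N\ge 3$,
\[
 \int_0^\delta\Big|\sum_{n>N}b_nn^{-it}\Big|^2dt\ll_\delta\int_{N/e}^\infty\Big(\sum_{x<n\leq ex}|b_n|\Big)^2\frac{dx}x\ll\frac1{\log N}.
\]
All the assertions follow from this uniform bound for the tails.
\end{proof}

\subsection{The domain between a continuum and a line}

Let $K$ be a connected shape. By a \emph{gap} we mean a bounded component $I$ of $\R\setminus E$. The points immediately to the left of $iI$ lie in a single component $P_I$ of $\{\Re z<0\}\setminus K$. For $t_1<t_2$ in $E$ and $w>0$ put
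\[
 G(t_1,t_2;w)=\{x+it:\ 0<x<w,\ t_1<t<t_2\}\ \cup\bigcup_{I\subset(t_1,t_2)}(iI\cup P_I).
\]

\begin{lem}\label{pockets}
The sets $P_I$ are disjoint and lie in the convex hull of $K$. The set $G(t_1,t_2;w)$ is a bounded domain. Its boundary is contained in the union of $K$ and the upper, lower and right sides of the rectangle.
\end{lem}

\begin{proof}
Suppose that $P_I$ has a boundary point $it'$ with $t'\notin E\cup I$. Take $t\in I$ and join $it$ to $it'$ by a simple arc through $P_I$. Close the arc by a semicircle in $\Re z>0$. The resulting Jordan curve avoids $K$, and it separates the two endpoints of $iI$, since exactly one of them lies between $it$ and $it'$. This is impossible because $K$ is connected.

Hence $\partial P_I\subset K\cup iI$. It follows that different gaps give different components, and that none of them is the unbounded component. A bounded set whose boundary lies in the convex hull of $K$ lies in that hull. Finally, a point of $\{\Re z\leq0\}\setminus K$ has a neighbourhood that is either contained in $G(t_1,t_2;w)$ or disjoint from it, which gives the remaining assertions.
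\end{proof}

\subsection{A non-universality theorem}

\begin{thm}\label{nonuniv}
Let $K$ be a connected shape, $0<c<\pi\delta/2$ and $b<b'<1/2$. There is an $M\geq1$ with the following property. If $\tau$ is large, $0\leq\eta\leq c/\log_3\tau$, and $\zeta$ has no zeros in $\Re(s)>1-b'$, $|\Im s-\tau|\leq R+2$, then
\[
 \max_{z\in K}\big|\zeta(1-\eta+z+i\tau)-e^M\big|\geq1 .
\]
\end{thm}

\begin{proof}
Suppose that the maximum is less than $1$ for some $M\ge1$. We show that $M=O(1)$. Implied constants will not depend on $M$, $\eta$ or $\tau$.

Put $g(z)=\log\zeta(1-\eta+z+i\tau)$. Since $K$ is connected, there is an $A\in M+2\pi i\mathbb Z$ with $|g-A|<1$ on $K$. Fix $0<\theta<\min(1,\delta/4)$ so small that
\[
 a=\frac{(1-\theta)\pi(\delta/2-2\theta)}{(1+\theta)c}>1,
\]
and let
\[
 w=\frac{(1+\theta)c}{\log_3\tau},\qquad k=\frac{(1-\theta)\pi}{w},\qquad Q=|A|+2+\log\Big(1+\frac1{w-\eta}\Big).
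\]

\emph{Step 1. Two cross-cuts on which $g$ is not too large.} We use Carleman's method for harmonic measure (see \cite{GM}), in the form of a weighted energy estimate as in \cite{Agmon}. Let $G=G(\min E,\max E;w)$ and
\[
 u=\log^+\frac{|g-A|}{Q}.
\]
This function is subharmonic and Lipschitz near $\overline G$. It vanishes near $K$ and, by \eqref{trivial}, on the right side of the rectangle. By \eqref{logbound} we have $u\ll\log_2\tau$.

Put $\psi(t)=\sinh(kd(t))$. We regard $\psi$ as a function on $G$, equal to $\psi(\Im z)$ on the rectangle, and equal on $iI\cup P_I$ to the constant value that $\psi$ has on $I$. It is locally Lipschitz. Almost everywhere, $|\nabla\psi|^2=k^2(1+\psi^2)$ at the points of the rectangle with $\Im z\in E$, and $\nabla\psi=0$ elsewhere.

By Lemma \ref{pockets} the non-negative function $\psi^2u$ tends to zero on $\partial G$. Its gradient is bounded, so it belongs to $H^1_0(G)$. Since $u$ is subharmonic we get $\int_G\nabla u\cdot\nabla(\psi^2u)\leq0$, that is,
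\[
 \int_G|\nabla(\psi u)|^2\leq\int_Gu^2|\nabla\psi|^2 .
\]
Let $V(t)=\int_0^w|\partial_xu(x+it)|^2dx$. Keeping only the $x$-derivative on the rows $t\in E$ on the left, we obtain
\[
 \int_E\psi(t)^2V(t)\,dt\leq k^2\int_E(1+\psi(t)^2)\int_0^wu(x+it)^2\,dx\,dt .
\]
For $t\in E$ the function $u(x+it)$ vanishes at $x=0$ and $x=w$. Thus $\int_0^wu^2dx\leq(w/\pi)^2V(t)$ by Wirtinger's inequality, and $\max_xu^2\leq wV(t)$ by the Cauchy--Schwarz inequality. Since $kw/\pi=1-\theta$, the term with $\psi^2$ on the right can be absorbed on the left. This gives
\[
 \int_E\psi(t)^2\max_{0\leq x\leq w}u(x+it)^2\,dt\ll k^2w^2(\log_2\tau)^2\ll(\log_2\tau)^2 .
\]
The two sets $E_\pm=\{t\in E:\ \theta<\pm(\ell(t)-\delta/2)<2\theta\}$ have measure $\theta$, and $\psi\gg(\log_2\tau)^a$ on them. As $a>1$, for large $\tau$ there are $t_1\in E_-$ and $t_2\in E_+$ with
\begin{equation}\label{cuts}
 u(x+it_j)\leq1\qquad(0\leq x\leq w,\ j=1,2).
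\end{equation}

\emph{Step 2. The constant $A$ is bounded.} By \eqref{cuts} for $x\leq w$, and by \eqref{trivial} for $x\geq w$, we have
\[
 g(x+it_j)-A\ll|A|+\log(2/x)\qquad(0<x\leq1).
\]
Hence $B(z)=(z-it_1)(z-it_2)(g(z)-A)$ is $O(|A|)$ on the upper, lower and right sides of $G(t_1,t_2;1)$. It is $O(1)$ on $K$. By the maximum principle, $B\ll|A|$ in the whole of that domain.

Fix $t_-$ and $t_+$ with $\ell(t_\pm)=\delta/2\pm\theta/2$, so that $t_1<t_-<t_+<t_2$. Let $z_0$ be the centre of the fixed rectangle $0<x<1$, $t_-<t<t_+$. The subset $i(E\cap[t_-,t_+])$ of its left side has positive length, and hence a harmonic measure $\omega_0>0$ at $z_0$. The two-constants theorem gives $B(z_0)\ll|A|^{1-\omega_0}$. On the other hand $|B(z_0)|\geq(|A|-O(1))/4$ by \eqref{trivial}. Therefore $M\leq|A|\ll1$.
\end{proof}

\subsection{A lower bound for the modulus}

For the modulus we use a variant of Ramachandra's doubly exponential kernel \cite{Ram95}. Andersson \cite{AndBR} applied that kernel to $\zeta$. We apply it to $\log\zeta$, as Korolev \cite{Kor} did on the critical line under the Riemann hypothesis, where it leads to intervals whose length has order $\log_3T$.

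\begin{thm}\label{lowermod}
Let $\tau_n\to\infty$, $\eta_n\geq0$ and $\eta_n\log_3\tau_n\to c<\pi\delta/4$. Suppose that $p^{-i\tau_n}\to\chi(p)$ for each prime $p$. Then
\[
 \liminf_{n\to\infty}\int_0^\delta|\zeta(1-\eta_n+i\tau_n+it)|\,dt\geq\int_{2c/\pi}^{\delta-2c/\pi}e^{\Re g_\chi(t)}\,dt .
\]
\end{thm}

\begin{proof}
We drop the index $n$. Fix $c'>c$ and $\alpha,\beta$ with $2c'/\pi<\alpha<\beta<\delta-2c'/\pi$. Put
\[
 w=\frac{c'}{\log_3\tau},\qquad k=\frac{\pi}{2w},\qquad v=\frac{\eta+w}2,\qquad
 \varphi(t)=\exp\p{-e^{k(t-\beta)}-e^{k(\alpha-t)}} .
\]
Then $v>\eta$ for large $n$, and $kv$ tends to a limit less than $\pi/2$. Consider the rectangle $0\leq\Re t\leq\delta$, $-v\leq\Im t\leq0$. We have $|\varphi|\leq1$ there. On both horizontal sides, $\varphi$ tends almost everywhere to the indicator function of $\alpha<\Re t<\beta$. On the vertical sides $|\varphi|\leq\exp(-(\log_2\tau)^{a})$ for some $a>1$.

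By the zero-free half-plane and \eqref{logbound}, the function $\log\zeta(1-\eta+i\tau+it)$ is analytic and $O(\log\tau)$ in the rectangle. Let $q$ be a polynomial that is positive on $[0,\delta]$. Moving the path of integration to $\Im t=-v$ and using Lemma \ref{L2}, we get
\[
 \int_0^\delta\varphi(t)q(t)\log\zeta(1-\eta+i\tau+it)\,dt\longrightarrow\int_\alpha^\beta q(t)g_\chi(t)\,dt .
\]
Now use the inequality $e^X\geq W(X+1-\log W)$ with $X=\log|\zeta|$ and $W=\varphi q$. It shows that the lower limit in the theorem is at least
\[
 \int_\alpha^\beta q\,(\Re g_\chi+1-\log q)\,dt .
\]
Let $q$ tend boundedly almost everywhere to $\min(e^{\Re g_\chi},N)$. We obtain the lower bound $\int_\alpha^\beta\min(e^{\Re g_\chi},N)\,dt$. Finally let $N\to\infty$, $c'\to c$, $\alpha\to2c/\pi$ and $\beta\to\delta-2c/\pi$.
\end{proof}

\section{Approximation by Dirichlet polynomials}

\subsection{An approximation theorem for polynomials of given length}

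In \cite[Theorem 3]{AndRam} the approximating polynomials may have any length. To reach the zeta-function at height $T$ we need short ones, and the length then competes with the distance to the line.

\begin{thm}\label{approx}
Let $K$ be a shape, $y_0\geq2$ and $0\leq c<\infty$. Let $L_n\to\infty$, $\eta_n\geq0$ and $\liminf\eta_n\log L_n\geq c$. Let $\mathcal D_n$ be the set of Dirichlet polynomials
\[
 \sum_{y_0<p\leq e^{L_n}}a_p\,p^{-1+\eta_n-z},\qquad|a_p|\leq\tfrac12 ,
\]
and measure distances in the supremum norm on $K$.
\begin{enumerate}
\item[(a)] Suppose that $c>\pi\delta/2$, or that $c=\pi\delta/2$ and $E$ is an interval or a point. Then $\operatorname{dist}(h,\mathcal D_n)\to0$ for each $h\in A(K)$.
\item[(b)] Let $K=[0,i\delta]$ with $\delta>0$, and let $h$ be real and continuous on $K$. Suppose that $c\geq\pi\delta/4$, or that $h(it)=0$ for $2c/\pi\leq t\leq\delta-2c/\pi$. Then $\operatorname{dist}(h,\Re\mathcal D_n)\to0$.
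\end{enumerate}
\end{thm}

The proof is by duality, as in the use of Pechersky's theorem in \cite{Vor75,Bagchi,AndRam}. For a complex measure $\mu$ on $K$ we write
\[
 \rho(x)=\int_Ke^{-zx}\,d\mu(z)\qquad(x\in\C),
\]
and similarly $\rho_n$ for $\mu_n$. Note that $|\rho(x)|\leq\|\mu\|$ for real $x\leq0$.

\subsection{Lemmas on entire functions of exponential type}

The first lemma uses Markov's inequality in a way that is familiar in universality; see \cite{Bagchi,LNP}.

\begin{lem}\label{sampling}
If $\|\mu\|\leq1$ and $x\geq x_0(K)$, then
\[
 \max_{[x,x+1]}|\rho|\ll_Kx^3\sum_{x\leq\log p\leq x+1}\frac{|\rho(\log p)|}p+e^{-x}.
\]
\end{lem}

\begin{proof}
We have $|\rho^{(j)}(x)|\leq(R+1)^je^{x}$. Hence the Taylor polynomial $P$ of $\rho$ at $x$, of a suitable degree $N\asymp x$, satisfies $|\rho-P|\leq e^{-x}$ on $[x,x+1]$. Let $S$ be the maximum of $|P|$ on this interval. Markov's inequality gives $|P'|\leq2N^2S$ there, so $|P|\geq S/2$ on a subinterval of length $1/(4N^2)$. By the prime number theorem with the classical error term, the sum of $1/p$ over the primes with $\log p$ in that subinterval is $\gg x^{-3}$. For each of them $|\rho(\log p)|\geq S/2-e^{-x}$.
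\end{proof}

\begin{lem}\label{onepoint}
Suppose that $E=\{t_0\}$ and that $\rho(x)\ll(1+x)^3$ for $x\geq0$. Then $e^{it_0x}\rho(x)$ is a polynomial.
\end{lem}

\begin{proof}
Let $C(z)=\int(\xi-z)^{-1}d\mu(\xi)$. The function $\int_0^\infty\rho(x)e^{zx}dx$ is analytic in $\Re z<0$. It equals $C(z)$ for $\Re z<-1$, and hence in the unbounded component of $\{\Re z<0\}\setminus K$. That component contains the points immediately to the left of each $it$ with $t\neq t_0$. The function $C^*$ given by this integral for $\Re z<0$, and by $C$ for $\Re z\geq0$, is therefore analytic in $\C\setminus\{it_0\}$. It equals $C$ near infinity. Thus
\[
 \rho(x)=-\frac1{2\pi i}\oint_{|z-it_0|=r}e^{-zx}C^*(z)\,dz
\]
for every $r>0$, so $e^{it_0x}\rho(x)$ has exponential type zero. Since it has polynomial growth on $\R$, it is a polynomial by the Phragm\'en--Lindel\"of principle.
\end{proof}

The next lemma is the main step. It says that exponential decay of $\rho_n$ on a finite range forces the limit functional to live on the middle part of the edge.

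\begin{lem}\label{carrier}
Let $L_n\to\infty$ and $\eta_n\log L_n\to c\in(0,\infty)$. Let $\mu_n\to\mu$ in the weak-$*$ topology, where $\|\mu_n\|\leq1$, and suppose that
\begin{equation}\label{decay}
 |\rho_n(x)|\leq C_0(1+x)^3e^{-\eta_nx}\qquad(0\leq x\leq L_n).
\end{equation}
Let $\lambda=1$. If $K=[0,i\delta]$ and the $\mu_n$ are real, we may also take $\lambda=2$. Put
\[
 J=\{t\in\R:\ d(t)\geq\lambda c/\pi\}.
\]
If $J$ is empty, then $\rho=0$. Otherwise
\begin{equation}\label{type}
 \rho(x)\ll(1+|x|)^3\max_{t\in J}e^{t\Im x}\qquad(x\in\C).
\end{equation}
\end{lem}

\begin{proof}
We write $L,\eta$ for $L_n,\eta_n$ and take $n$ large. The set $J$ is a compact interval or empty. Let $U=(\alpha,\beta)\subset(-R-2,R+2)$ be an open interval containing $J$, with $U$ empty if $J$ is. Then $d_0=\sup_{t\notin U}d(t)<\lambda c/\pi$. Fix $\theta\in(0,1/2)$ and $\kappa>0$ with
\begin{equation}\label{choice}
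 \frac{\pi(d_0+\theta)}{\lambda(1-\theta)c}<1-2\kappa .
\end{equation}
Define
\[
 F(z)=\int_K\frac{d\mu_n(\xi)}{\xi-z}-\int_0^L\rho_n(x)e^{zx}\,dx=\int_K\frac{e^{-L(\xi-z)}}{\xi-z}\,d\mu_n(\xi).
\]
By the first expression and \eqref{decay}, we have $|F|\leq L^5$ in
\[
 \Omega=\{z:\ -2<\Re z<\eta,\ \operatorname{dist}(z,K)>\theta\eta\}.
\]
By the second expression, $|F|\leq e^{-L}$ on the line $\Re z=-2$. If $\omega(z)$ is the harmonic measure of this line in $\Omega$, it follows that
\begin{equation}\label{twoconst}
 |F(z)|\leq L^5e^{-L\omega(z)}\qquad(z\in\Omega).
\end{equation}

The set $\Omega$ contains the strip $\theta\eta<\Re z<\eta$, which has width $w=(1-\theta)\eta$ and central line $\Re z=x_1=(1+\theta)\eta/2$. Let $\Gamma$ be the positively oriented boundary of the rectangle $-3/2\leq\Re z\leq x_1$, $|\Im z|\leq R+2$. It lies in $\Omega$ and surrounds $K$. We claim that
\begin{equation}\label{small}
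 |F(z)|\leq\exp(-L^\kappa)\qquad\big(z\in\Gamma\setminus(x_1+iU)\big).
\end{equation}

\emph{Step 1. Proof of \eqref{small} for $\lambda=1$.} Comparison with $-1-\Re z$ in the strip $-2<\Re z<-1$ shows that $\omega\geq1/2$ on the left side of $\Gamma$. The horizontal sides are covered by a bounded chain of discs of fixed radius in $\Omega$, the last one tangent to the line $\Re z=\eta$. Harnack's inequality gives $\omega\gg\eta$ on these sides. On the right side we use two further forms of Harnack's inequality.

First, the map $z\mapsto\exp(\pi(z-x_1)/(iw))$ takes the strip to the right half-plane, and its central line to the positive axis. Hence, for all real $t$ and $t'$,
\begin{equation}\label{har1}
 \omega(x_1+it')\geq e^{-\pi|t-t'|/w}\,\omega(x_1+it).
\end{equation}
Second, let $I$ be a fixed compact interval disjoint from $E$. There is an $r>0$, independent of $n$, such that the open discs of radius $r$ with centres on $\eta-r+iI$ lie in $\Omega$. The values of $\omega$ at the centres are comparable. The value at $x_1+it$ differs from that at $\eta-r+it$ by a factor $O(1/\eta)$. Thus
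\begin{equation}\label{har2}
 \omega(x_1+it')\gg\eta^2\,\omega(x_1+it)\qquad(t,t'\in I).
\end{equation}

Choose finitely many disjoint such intervals that cover $[-R-2,R+2]\setminus E$ apart from a set of measure at most $\theta$. Move along the right side of $\Gamma$ from either end, using \eqref{har2} in these intervals and \eqref{har1} between them. For some constant $C$ this gives
\[
 \omega(x_1+it)\geq\eta^{C}\exp\Big(-\frac{\pi(d(t)+\theta)}{(1-\theta)\eta}\Big)\qquad(|t|\leq R+2).
\]
If $\lambda=1$ and $t\notin U$, the right-hand side is at least $L^{-1+2\kappa}$ by \eqref{choice}. Now \eqref{small} follows from \eqref{twoconst}.

\emph{Step 2. Proof of \eqref{small} for $\lambda=2$.} By \eqref{har2} we have $\omega\gg\eta^3$ on $\Gamma$, except possibly on $x_1+i(-\theta,\delta+\theta)$. So only this segment remains. Since $\mu_n$ is real and $K\subset i\R$, we have $|\rho_n(-x)|=|\rho_n(x)|$ for real $x$. By \eqref{decay}, the entire function
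\[
 F_1(z)=\int_{-L}^L\rho_n(x)e^{zx}\,dx
\]
therefore satisfies $|F_1|\leq L^5$ in the wider strip $|\Re z|<\eta$. Moreover
\begin{equation}\label{FF1}
 |F(z)+F_1(z)|=\abs{\int_K\frac{e^{L(\xi-z)}}{\xi-z}\,d\mu_n(\xi)}\leq\frac{e^{-\theta\eta L}}{\theta\eta}\qquad(\Re z\geq\theta\eta).
\end{equation}

Let $t_*$ be $-\theta$ or $\delta+\theta$. We have $\omega\gg\eta^3$ on the disc with centre $x_1+it_*$ and radius $w/4$. By \eqref{twoconst} and \eqref{FF1}, the non-negative superharmonic function $\log(L^5/|F_1|)$ is at least $L\eta^4$ on this disc. Compare it with the Green function of the wider strip with pole at $x_1+it_*$. That function is $O(1)$ on the boundary of the disc, and at $x_1+it$ it equals
\[
 \frac12\log\Big(1+\frac{4r\cos^2(\pi x_1/2\eta)}{(r-1)^2}\Big)\gg\frac1r,\qquad r=e^{\pi|t-t_*|/(2\eta)} .
\]
The minimum principle, with the nearer of the two points $t_*$, gives
\[
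 \log\frac{L^5}{|F_1(x_1+it)|}\gg L\eta^4\exp\Big(-\frac{\pi(d(t)+\theta)}{2\eta}\Big)\qquad(-\theta\leq t\leq\delta+\theta).
\]
Together with \eqref{choice} and \eqref{FF1} this proves \eqref{small}.

\emph{Step 3. Conclusion.} The function $F$ differs from the Cauchy transform of $\mu_n$ by an entire function, so
\[
 \rho_n(x)=-\frac1{2\pi i}\oint_\Gamma e^{-zx}F(z)\,dz .
\]
Let $|x|\leq X=L^{\kappa/2}$. By \eqref{small}, the part of $\Gamma$ outside $x_1+iU$ contributes $O(\exp(-L^\kappa/2))$. If $U$ is empty this shows that $\rho=0$.

Otherwise we use $|F|\leq L^5$ on $x_1+iU$. It follows that
\[
 \Phi_n(x)=\frac{\rho_n(x)e^{i\beta x}}{(x+i)^3}
\]
is $O(L^5e^{\eta X})$ in the half-disc $|x|\leq X$, $\Im x\geq0$. On the diameter it is bounded by a constant $C_1$ depending only on $C_0$. At a fixed point $x$ the harmonic measure of the semicircle is $O_x(1/X)$. Hence
\[
 \log|\Phi_n(x)|\leq\log C_1+O_x\Big(\frac{\log L}{X}+\eta\Big).
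\]
Letting $n\to\infty$ we get $|\rho(x)|\leq C_1|x+i|^3e^{\beta\Im x}$ in the upper half-plane. In the same way $|\rho(x)|\leq C_1|x-i|^3e^{\alpha\Im x}$ in the lower half-plane. Since $C_1$ does not depend on $U$, we may shrink $U$ to $J$ and obtain \eqref{type}.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}

Decreasing $\eta_n$ makes $\mathcal D_n$ smaller. We may therefore replace $\eta_n$ by $\min(\eta_n,c/\log L_n)$, and assume that $\eta_n\log L_n\to c$.

Suppose that the distance in question is at least $\varepsilon>0$ along a subsequence. The set $\mathcal D_n$ is convex. By the Hahn--Banach theorem there are measures $\mu_n$ on $K$, real in case (b), with $\|\mu_n\|\leq1$ and
\[
 \Re\int_Kh\,d\mu_n\geq\varepsilon+\frac12\sum_{y_0<p\leq e^{L_n}}p^{-1+\eta_n}|\rho_n(\log p)| .
\]
The left-hand side is bounded, so Lemma \ref{sampling} gives \eqref{decay}; for bounded $x$ that inequality is trivial. Pass to a weak-$*$ limit $\mu$. Then
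\begin{equation}\label{limitmu}
 \Re\int_Kh\,d\mu\geq\varepsilon,\qquad\sum_p\frac{|\rho(\log p)|}p<\infty .
\end{equation}

\emph{Case (a).} If $c>\pi\delta/2$, then $\rho=0$ by Lemma \ref{carrier} with $\lambda=1$. If $c=\pi\delta/2>0$, then $J$ consists of the midpoint $t_0$ of $E$, and $e^{it_0x}\rho(x)$ is a polynomial by \eqref{type}. If $c=0$, then $E$ is a point, and Lemma \ref{onepoint} gives the same conclusion. Since $\sum1/p$ diverges, \eqref{limitmu} forces the polynomial to vanish.

So $\rho=0$ in all cases. Differentiating at $x=0$ we see that $\mu$ annihilates the polynomials. By Mergelyan's theorem it annihilates $h$, which contradicts \eqref{limitmu}.

\emph{Case (b).} If $c=0$, then $h=0$ and there is nothing to prove. Otherwise use Lemma \ref{carrier} with $\lambda=2$. If $c\geq\pi\delta/4$ we get $\rho=0$ as above, and hence $\mu=0$. If $c<\pi\delta/4$, then \eqref{type} and the Paley--Wiener--Schwartz theorem show that $\mu$ is supported on $i[2c/\pi,\delta-2c/\pi]$, where $h$ vanishes. Both alternatives contradict \eqref{limitmu}. \qed

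\section{From Dirichlet polynomials to the zeta-function}

Kronecker's theorem gives no control of the height. We replace it by a weighted mean value, a device used by Voronin \cite{Vor88}; see also \cite{Endo}.

\begin{thm}\label{realize}
Let $\mathcal R$ be a compact subset of $\Re(s)>1/2$, let $\varepsilon>0$ and let $y_0\geq y_1(\mathcal R,\varepsilon)$. Fix $0<r<1$ and unimodular numbers $\chi(p)$ for $p\leq y_0$. Then there is an integer $D$ such that the following holds for all large $T$. If $y_0\leq y\leq\sqrt{\log T}$, $|a_p|\leq r$ and
\[
 Z(s)=Z_0(s)\exp\Big(\sum_{y_0<p\leq y}a_pp^{-s}\Big),\qquad Z_0(s)=\prod_{p\leq y_0}\big(1-\chi(p)p^{-s}\big)^{-1},
\]
then
\[
 \abs{\Big\{\tau\in[T,2T]:\ \max_{s\in\mathcal R}\abs{\frac{\zeta(s+i\tau)}{Z(s)}-1}<\varepsilon\Big\}}\geq\frac T2\,D^{-\pi(y)} .
\]
\end{thm}

\begin{proof}
Let $\mathcal R'$ be a closed rectangle in a half-plane $\Re(s)\geq\sigma_0>1/2$, with $\mathcal R$ in its interior. Let $\varepsilon'>0$ be small in terms of $\varepsilon$ and $\mathcal R$.

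The Fej\'er kernel $\mathcal F(u)=D^{-1}|1+u+\dots+u^{D-1}|^2$ is a probability density on the unit circle with first moment $1-1/D$. The moduli of its Fourier coefficients have sum $D$. Take $D$ with $1-1/D\geq r$. Let $X_p$ be independent random variables on the circle with the following densities $W_p$.
\begin{itemize}
\item For $p\leq y_0$, let $W_p(u)=\mathcal F(u\overline{\chi(p)})$.
\item For $y_0<p\leq y$, let $W_p$ be a convex combination of $1$ and a rotation of $\mathcal F$, chosen so that $\E X_p=a_p$.
\item For $p>y$, let $W_p=1$ and $a_p=0$.
\end{itemize}
The joint law has density at most $D^{\pi(y)}$ with respect to Haar measure. Hence
\[
 \zeta(s,X)=\sum_nX(n)n^{-s}=\prod_p(1-X_pp^{-s})^{-1}
\]
converges in mean square for $s\in\mathcal R'$, where $X(n)$ is the completely multiplicative extension.

Write $\zeta(s,X)/Z(s)=\prod_pY_p$, with one factor for each prime. For $p>y_0$ we have
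\[
 Y_p=1+(X_p-a_p)p^{-s}+O(p^{-2\sigma_0}),
\]
so both $\E Y_p$ and $\E|Y_p|^2$ are $1+O(p^{-2\sigma_0})$. For $p\leq y_0$ both tend to $1$ as $D\to\infty$, uniformly on $\mathcal R'$. Taking first $y_1$ and then $D$ large, we obtain
\begin{equation}\label{model}
 \E\abs{\frac{\zeta(s,X)}{Z(s)}-1}^2=\prod_p\E|Y_p|^2-2\Re\prod_p\E Y_p+1\leq\varepsilon'\qquad(s\in\mathcal R').
\end{equation}

Put $W(\tau)=\prod_{p\leq y}W_p(p^{-i\tau})$. Since $y\leq\sqrt{\log T}$, the quantities $D^{\pi(y)}$, $\prod_{p\leq y}p^D$ and $|Z(s)|^{-1}$ are at most $T^{o(1)}$. Let $N=T^{1/10}$, and let $\zeta_N$ denote the part $n\leq N$ of either Dirichlet series. By \cite[Theorem 4.11]{Tit} and the mean value theorem for Dirichlet polynomials,
\[
 \frac1T\int_T^{2T}|\zeta(s+i\tau)-\zeta_N(s+i\tau)|^2d\tau\ll N^{1-2\sigma_0}.
\]
By orthogonality, $\E|\zeta(s,X)-\zeta_N(s,X)|^2\ll D^{\pi(y)}N^{1-2\sigma_0}$. Both errors remain $o(1)$ after multiplication by $T^{o(1)}$.

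Next expand $W(\tau)|\zeta_N(s+i\tau)/Z(s)-1|^2$ as a linear combination of the functions $(j/l)^{i\tau}$. Here $j,l\leq T^{1/10+o(1)}$, and the moduli of the coefficients have sum at most $T^{1/5+o(1)}$. By unique factorization, the terms with $j=l$ add up to $\E|\zeta_N(s,X)/Z(s)-1|^2$. The other terms contribute $O(T^{-7/10+o(1)})$ to the mean over $[T,2T]$. With \eqref{model} and the triangle inequality this gives, uniformly for $s\in\mathcal R'$,
\[
 \frac1T\int_T^{2T}W(\tau)\abs{\frac{\zeta(s+i\tau)}{Z(s)}-1}^2d\tau\leq\varepsilon'+o(1).
\]
In the same way $\int_T^{2T}W(\tau)\,d\tau=T+o(T)$.

For an analytic function, the square of the maximum on $\mathcal R$ is at most a constant times the area integral of the square of the modulus over $\mathcal R'$. If $\varepsilon'$ is small enough, Chebyshev's inequality therefore shows that the integral of $W$ over the set in the theorem is at least $T/2$. Since $W\leq D^{\pi(y)}$, the result follows.
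\end{proof}

\section{Applications to the Riemann zeta-function}

\subsection{Proof of Theorems \ref{convex} and \ref{connected}}\label{sec:univ}

Suppose first that $c>\pi\delta/2$, or that $c=\pi\delta/2$ and $K$ is convex. We show that
\begin{equation}\label{many}
 |\mathcal T(f,\varepsilon,T)|\geq Te^{-\sqrt{\log T}}
\end{equation}
for large $T$. It is enough to do this along any sequence $T_n\to\infty$ for which $\eta_n=\eta(T_n)$ has a limit $\eta_\infty$. The sets $1-\eta_n+K$ eventually lie in a fixed compact subset $\mathcal R$ of $\Re(s)>1/2$.

Given $\varepsilon_1>0$, take $y_0\geq y_1(\mathcal R,\varepsilon_1)$, $r=1/2$ and $\chi=1$ in Theorem \ref{realize}. Since $K$ has connected complement, $f$ has a logarithm in $A(K)$. Apply Theorem \ref{approx}(a) with
\[
 h(z)=\log f(z)-\log Z_0(1-\eta_\infty+z),\qquad L_n=\tfrac12\log_2T_n ,
\]
so that $e^{L_n}=\sqrt{\log T_n}$ and $\log L_n\sim\log_3T_n$. If $c=\infty$ we use any large finite value in its place. For large $n$ we obtain coefficients $a_p$ with
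\[
 |Z(1-\eta_n+z)/f(z)-1|<\varepsilon_1\qquad(z\in K).
\]
If $\varepsilon_1$ is small enough, Theorem \ref{realize} now gives \eqref{many}, because $\pi(y)=o(y)$.

Suppose next that $c<\pi\delta/2$, and choose $c<c'<\pi\delta/2$. There are arbitrarily large $T$ with $\eta(T)\leq c'/\log_3(2T)$. Take $b<b'<1/2$, and let $f=e^M$ with $M$ from Theorem \ref{nonuniv}. For such $T$, each $\tau\in\mathcal T(f,1,T)$ lies within $R+2$ of the ordinate of a zero with real part greater than $1-b'$. By the zero density estimate \cite[Theorem 9.17]{Tit}, the set of these $\tau$ has measure at most $T^{1-\kappa}$ for some $\kappa>0$. There are no such zeros if the Riemann hypothesis holds, or if $b<1/8$ and we take $b'=1/8$. This proves Theorem \ref{connected}(ii).

If $K$ is convex and $c<\pi\delta/2$, we apply this to the segment $iE\subset K$, which is a connected shape with $b=0$. This completes the proof of Theorem \ref{convex}. \qed

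\subsection{Proof of Theorem \ref{touch}}

If $K$ lies in $\Re(s)<1$, then \eqref{voronin} is Voronin's theorem. Suppose that $K$ lies in $\Re(s)\le1$ and has exactly one point on the line. We argue as in Section \ref{sec:univ} with the shape $K-1$ and $\eta=0$. Theorem \ref{approx}(a) with $c=0$ provides a single Dirichlet polynomial, independent of $T$. Theorem \ref{realize} with $y$ fixed then gives positive lower density.

If $K$ has a point in $\Re(s)>1$, then \eqref{trivial} shows that small constants cannot be approximated. Suppose finally that $K-1$ is a shape whose edge contains two points $t_1<t_2$. Let $G=G(t_1,t_2;1)$, and let $z_0$ be the centre of the rectangle. The harmonic function
\[
 \sinh\frac{\pi(1-x)}{t_2-t_1}\,\sin\frac{\pi(t-t_1)}{t_2-t_1}
\]
vanishes on the upper, lower and right sides, and is positive at $z_0$. By Lemma \ref{pockets}, the set $(K-1)\cap\partial G$ must therefore have a harmonic measure $\omega_0>0$ at $z_0$.

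By \eqref{trivial}, the function $(z-it_1)(z-it_2)\zeta(1+z+i\tau)$ is $O(1)$ on those three sides, and its modulus is $\gg1$ at $z_0$. For large $\tau$ the two-constants theorem gives
\[
 1\ll\Big(\max_{s\in K}|\zeta(s+i\tau)|\Big)^{\omega_0}.
\]
Again small constants cannot be approximated. \qed

\subsection{Proof of Theorem \ref{modulus}}

We first compare the integral in Theorem \ref{lowermod} with the function $m$.

\begin{lem}\label{compare}
For each interval $J\subset[0,\delta]$ and each completely multiplicative $\chi$ with $|\chi|=1$,
\[
 m(|J|)\leq\int_Je^{\Re g_\chi(t)}\,dt .
\]
\end{lem}

\begin{proof}
We may assume that the integral is finite. Let $\varepsilon>0$, let $y_0$ be large, and put $S_y(t)=\sum_{y_0<p\leq y}\chi(p)p^{-1-it}$. For fixed $y$ and $r<1$, Theorem \ref{realize} gives
\begin{equation}\label{mbound}
 m(|J|)\leq(1+\varepsilon)\int_J|Z_0(1+it)|\,e^{r\Re S_y(t)}\,dt .
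\end{equation}
By the proof of Lemma \ref{L2}, the functions $S_y$ have a limit $S$ in $L^2(J)$ as $y\to\infty$, and $g_\chi(t)=\log Z_0(1+it)+S(t)+O(1/y_0)$.

To pass to the limit we use the majorant principle \cite[Chapter 7, Theorem 3]{Mon}: if $|b_n|\leq B_n$, then the mean square of $\sum b_nn^{-it}$ over any interval of length $2$ is at most three times that of $\sum B_nn^{-it}$ over $[-1,1]$. Let $1<q<1/r$ and apply this to $\exp(qrS_y/2)$. We get
\[
 \int_Je^{qr\Re S_y(t)}dt\ll\int_{-1}^1\exp\Big(qr\sum_{p\leq y}\frac{\cos(t\log p)}p\Big)dt\ll\int_{-1}^1|t|^{-qr}dt,
\]
uniformly in $y$, since the sum over $p$ is $\log|\zeta(1+1/\log y+it)|+O(1)$. The integrands in \eqref{mbound} are thus uniformly integrable, and we may replace $S_y$ by $S$. Letting $r\to1$ we obtain
\[
 m(|J|)\leq(1+\varepsilon)\big(1+O(1/y_0)\big)\int_Je^{\Re g_\chi(t)}\,dt .
\]
Now let $y_0\to\infty$ and $\varepsilon\to0$.
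\end{proof}

Suppose that $c\geq\pi\delta/4$. We repeat the first part of Section \ref{sec:univ} with Theorem \ref{approx}(b) and
\[
 h(it)=\log f(t)-\log|Z_0(1-\eta_\infty+it)| .
\]
This gives the approximation in (i). Taking $f$ to be a small constant, we see that the limit in (ii) is zero.

Now let $\eta(T)\log_3T\to c<\pi\delta/4$. Put $J=[2c/\pi,\delta-2c/\pi]$ and $H=|J|$. Any sequence of minimizing points $\tau_n\in[T_n,2T_n]$ with $T_n\to\infty$ has a subsequence along which $p^{-i\tau_n}$ converges for every $p$. By Theorem \ref{lowermod} and Lemma \ref{compare}, the lower limit of the minimum in (ii) is at least $m(H)>0$. The same argument along a subsequence of $T$ proves the necessity in (i).

For the upper limit, let $\varepsilon>0$ and choose $\tau_0>1$ with
\[
 \int_J|\zeta(1+i\tau_0+it)|\,dt<m(H)+\varepsilon .
\]
Put $\chi(p)=p^{-i\tau_0}$. By the prime number theorem, the Euler product converges to $\zeta(s)$ uniformly on compact subsets of the line $\Re(s)=1$ that avoid $s=1$; see \cite[\S3.15]{Tit}. So $\int_J|Z_0(1+it)|\,dt<m(H)+\varepsilon$ when $y_0$ is large. Choose a continuous $h\leq0$ that vanishes on $iJ$ and satisfies
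\[
 \int_0^\delta|Z_0(1+it)|\,e^{h(it)}\,dt<m(H)+\varepsilon .
\]
Since $\eta(T)\to0$, Theorem \ref{approx}(b) with $L=\frac12\log_2T$ gives, for large $T$, coefficients $a_p$ with
\[
 \int_0^\delta|Z(1-\eta(T)+it)|\,dt<m(H)+\varepsilon .
\]
By Theorem \ref{realize}, the minimum in (ii) is at most $(1+\varepsilon)(m(H)+\varepsilon)$. \qed

\subsection{Proof of Corollary \ref{final}}

For $\sigma>1$, the inequality \eqref{lower} follows from Lemma \ref{L2} and Jensen's inequality. Suppose that $\eta(T)\log_3T\to0$. For any sequences $T_n\to\infty$ and $1-\eta(T_n)\leq\sigma_n\leq1$, Theorem \ref{modulus}(ii) with $c=0$ shows that the lower limit of the integral in \eqref{lower} is at least $m(\delta)$. Hence \eqref{lower} holds.

Conversely, suppose that $\eta(T_n)\log_3T_n\geq c>0$ for a sequence $T_n\to\infty$. Then $\sigma=1-c/\log_3T_n$ is admissible in \eqref{lower} for all $T\in[T_n/2,T_n]$. By Theorem \ref{modulus}(ii), the inequality fails for $\delta\leq4c/\pi$. \qed

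\subsection{Open problems}

Let $K$ be a connected shape whose edge has measure zero and contains at least two points. Then $\zeta$ is universal on $K$ at distance $c/\log_3T$ for each $c>0$, but not at distance $0$. Our results do not locate the transition more precisely.

\begin{prob}
Find the frontier for such shapes, for instance for a circular arc with both endpoints on the edge.
\end{prob}

The range $\eta\leq c/\log_2T$ with $c<\pi\delta/4$ in \cite{AndBR} is valid also for the Hurwitz zeta-function. Our passage from $\log_2T$ to $\log_3T$ uses the logarithm of an Euler product.

\begin{prob}
Does the frontier for $\zeta(s,\alpha)$ with irrational $\alpha$ also have order $1/\log_3T$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Princeton University Press, 1982.

\bibitem{Alp} L.~Alp\"oge. Remark. Announcement, 20 November 2026. \texttt{https://alpo.ge/remark.pdf}.

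\bibitem{And99} J.~Andersson. Disproof of some conjectures of K.~Ramachandra. \emph{Hardy-Ramanujan J.}, 22:2--7, 1999.

\bibitem{AndRam} J.~Andersson. On a problem of Ramachandra and approximation of functions by Dirichlet polynomials with bounded coefficients. arXiv:1207.4624.

\bibitem{AndLine} J.~Andersson. On the zeta function on the line $\Re(s)=1$. arXiv:1207.4336.

\bibitem{AndBR} J.~Andersson. On the Balasubramanian-Ramachandra method close to $\Re(s)=1$. arXiv:2008.03041.

\bibitem{AndScale} J.~Andersson. Voronin universality on the abscissa of absolute convergence. arXiv:2008.04268.

\bibitem{Bagchi} B.~Bagchi. \emph{The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}. PhD thesis, Indian Statistical Institute, Calcutta, 1981.

\bibitem{Endo} K.~Endo. Effective uniform approximation by $L$-functions in the Selberg class. arXiv:2101.04638.

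\bibitem{Gal} P.~X. Gallagher. A large sieve density estimate near $\sigma=1$. \emph{Invent. Math.}, 11:329--339, 1970.

\bibitem{GM} J.~B. Garnett and D.~E. Marshall. \emph{Harmonic measure}. Cambridge University Press, 2005.

\bibitem{Kor} M.~A. Korolev. On the large values of the Riemann zeta-function on short segments of the critical line. arXiv:1404.6649.

\bibitem{LNP} Y.~Lee, T.~Nakamura and {\L}.~Pa\'nkowski. Selberg's orthonormality conjecture and joint universality of $L$-functions. \emph{Math. Z.}, 286:1--18, 2017.

\bibitem{Mon} H.~L. Montgomery. \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}. American Mathematical Society, 1994.

\bibitem{OAI} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, 30 September 2026. \texttt{github.com/openai/math}.

\bibitem{Ram92} K.~Ramachandra. On Riemann zeta-function and allied questions. \emph{Ast\'erisque}, 209:57--72, 1992.

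\bibitem{Ram95} K.~Ramachandra. \emph{On the mean-value and omega-theorems for the Riemann zeta-function}. Tata Institute of Fundamental Research, Bombay, 1995.

\bibitem{Tit} E.~C. Titchmarsh. \emph{The theory of the Riemann zeta-function}. Second edition, revised by D.~R. Heath-Brown. Oxford University Press, 1986.

\bibitem{Vor75} S.~M. Voronin. Theorem on the ``universality'' of the Riemann zeta-function. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 39:475--486, 1975.

\bibitem{Vor88} S.~M. Voronin. On $\Omega$-theorems in the theory of the Riemann zeta-function. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 52:424--436, 1988.

\end{thebibliography}

\end{document}
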